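\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{theorem}{Theorem}
\newtheorem*{untheorem}{Theorem}
\newtheorem*{unconjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1:} #2\par\smallskip}

\title{The spanning surface defect of adequate knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Knihs, Patel, Rugg and Sabloff that the spanning surface defect of an adequate knot equals its Turaev genus. For every $g\geq 2$, infinitely many hyperbolic adequate knots have Turaev genus $g$ and defect one. We also compute the defect of every closed $3$-braid knot other than a torus knot, and we determine which values of the signed defects and the Turaev genus occur together for adequate knots.
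\end{abstract}

\section{Introduction}

Greene \cite{Greene} and Howie \cite{Howie} showed that two spanning surfaces suffice to recognize an alternating knot. Writing $i(F,F')$ for the distance between the boundary slopes of $F$ and $F'$, their result can be stated as follows.

\begin{untheorem}[\cite{Greene, Howie}]
Any two spanning surfaces $F$ and $F'$ of a knot $K$ satisfy
\[
\chi(F)+\chi(F')+\tfrac12\, i(F,F')\leq 2 .
\]
Some pair attains equality exactly when $K$ is alternating.
\end{untheorem}

Ito \cite{Ito} turned the failure of equality into a knot invariant. The \emph{spanning surface defect} of $K$ is the non-negative integer $d(K)$ given by
\begin{equation}\label{defect}
2-2d(K)=\max_{F,F'}\Big(\chi(F)+\chi(F')+\tfrac12\, i(F,F')\Big).
\end{equation}
It is bounded above by the Turaev genus $g_T(K)$; see \cite{Ito} and \cite[Theorem 1.3]{KPRS}. Abe \cite{Abe} proved that the Turaev genus of an adequate knot can be read from any adequate diagram. Knihs, Patel, Rugg and Sabloff predicted that such a diagram computes the defect as well.

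\begin{unconjecture}[{\cite[Conjecture 1.4]{KPRS}}]
If $K$ is an adequate knot, then $d(K)=g_T(K)$.
\end{unconjecture}

The theorem above gives the conjecture when $g_T(K)\leq 1$. In \cite{KPRS}, the defect is split into two signed defects $d^+$ and $d^-$, and these are shown to be additive under connected sum. So the conjecture also holds for connected sums of adequate knots of Turaev genus at most one.

We show that the conjecture is false, and that no function of the defect bounds the Turaev genus of an adequate knot. Theorem \ref{one} gives, for each $g\geq 2$, infinitely many hyperbolic adequate knots with $g_T=g$ and $d=1$. They are closures of positive $4$-braids. Each has an adequate diagram on the sphere, which determines its Turaev genus, and an alternating diagram on a torus, which determines its defect. The same construction gives a counterexample with $13$ crossings.

On three strands the defect is unbounded, and it can be computed exactly. By Murasugi's normal form \cite{Murasugi}, a closed $3$-braid knot that is not a torus knot comes from an alternating $3$-braid by adding $m$ full twists. Theorem \ref{three} says that its defect is $\lceil |m|/2\rceil$ when $|m|\geq 2$. The main work is the lower bound, which has to cover all spanning surfaces, including one-sided surfaces that are not $\pi_1$-injective. Corollary \ref{positive} then gives adequate knots whose defect is about half their Turaev genus, and whose twist regions are all as long as we like.

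Finally, Theorem \ref{geography} describes what remains of the conjecture. For adequate knots, the invariants $d^+$, $d^-$ and $g_T$ are subject only to the following three restrictions, which hold for all knots:
\begin{enumerate}
\item $d^+$ and $d^-$ are even and non-negative.
\item $d^++d^-\leq 2g_T$.
\item If $d^+=d^-=0$, then $g_T=0$.
\end{enumerate}

\section{Main results}

All knots lie in $S^3$. We write $\sigma_1,\dots,\sigma_{n-1}$ for the standard generators of the $n$-strand braid group, and $\operatorname{sig}(K)$ for the signature of $K$, normalized to be $-2$ on the positive trefoil.

\begin{definition}[\cite{Ito, KPRS}]
A \textbf{spanning surface} of $K$ is a compact connected surface $F\subset S^3$, orientable or not, with boundary $K$. Its \textbf{slope} $s(F)$ is the linking number of $K$ with a parallel copy of $K$ in $F$, and $i(F,F')=|s(F)-s(F')|$. The \textbf{signed defects} of $K$ are
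\[
d^{\pm}(K)=\min_F\Big(b_1(F)\pm\big(\operatorname{sig}(K)+\tfrac12 s(F)\big)\Big).
\]
\end{definition}

Since $b_1(F)=1-\chi(F)$, equation (\ref{defect}) says that $2d(K)=d^+(K)+d^-(K)$. By Gordon and Litherland \cite{GL}, $\operatorname{sig}(K)+\frac12 s(F)$ is the signature of a non-degenerate symmetric form on $H_1(F;\mathbb{Q})$. Hence $d^+(K)$ and $d^-(K)$ are even and non-negative. Taking the mirror image exchanges them.

\begin{definition}
Let $D$ be a knot diagram on $S^2$ with $c$ crossings. The \textbf{$A$-graph} of $D$ has a vertex for each circle of the all-$A$ state, and an edge for each crossing, which joins the circles on its two sides. The \textbf{$B$-graph} is defined in the same way from the all-$B$ state. The diagram is \textbf{adequate} if neither graph has a loop, and a knot is adequate if it has such a diagram. If the two graphs have $v_A$ and $v_B$ vertices, put
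\[
g_T(D)=\tfrac12\,(2+c-v_A-v_B).
\]
The \textbf{Turaev genus} $g_T(K)$ is the minimum of $g_T(D)$ over all diagrams of $K$.
\end{definition}

The Turaev genus vanishes exactly on alternating knots. At a positive crossing, the $A$-smoothing is the oriented one. We use two results on adequate diagrams.

\begin{lemma}[Abe \cite{Abe}]\label{abe}
If $D$ is an adequate diagram of $K$, then $g_T(K)=g_T(D)$.
\end{lemma}

\begin{lemma}[Futer, Kalfagianni and Purcell \cite{FKP}]\label{fkp}
Let $D$ be a prime knot diagram with at least two twist regions. If its $B$-graph has no loops and no multiple edges, then $D$ represents a hyperbolic knot.
\end{lemma}

Our upper bounds for the defect come from checkerboard surfaces. Let $T\subset S^3$ be an unknotted torus, and let $Q$ be either $T$ or an annulus in $T$. Suppose that $K$ lies in a thin neighborhood of $T$ and has a diagram in the interior of $Q$ whose regions are colored black and white in checkerboard fashion. Joining the regions of each color by half-twisted bands gives connected surfaces $F_b$ and $F_w$. Each is bounded by $K$, together with any components of $\partial Q$ of that color. We write $i(F_b,F_w)$ for the absolute difference of the framings that they induce on $K$. Crossings are of two \emph{types}, according to whether the $A$-smoothing joins the black corners or the white corners.

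The next lemma is the usual count for checkerboard surfaces. See \cite{Howie} for alternating diagrams on the sphere, and \cite{Ito, Kim} for alternating diagrams on the torus.

\begin{lemma}\label{checker}
If the diagram has $c_1$ crossings of one type and $c_2$ of the other, then
\[
\chi(F_b)+\chi(F_w)+\tfrac12\, i(F_b,F_w)=-2\min(c_1,c_2).
\]
\end{lemma}

\begin{proof}
Put $c=c_1+c_2$. The projection of $K$ is a graph of Euler characteristic $-c$, and $\chi(Q)=0$. So the Euler characteristics of the regions add up to $c$. Each surface has $c$ bands, and hence $\chi(F_b)+\chi(F_w)=-c$.

The two surfaces meet the boundary of a tubular neighborhood of $K$ in two longitudes, which we orient in the same direction. These longitudes cross twice near each crossing of the diagram, at the ends of the vertical arc, and nowhere else. A rotation of the local picture exchanges the two points and preserves each surface, so the two signs agree. Reflection in $T$ changes both the sign and the type. Therefore $i(F_b,F_w)=2|c_1-c_2|$.
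\end{proof}

\begin{theorem}\label{one}
For every $g\geq 2$ there are infinitely many hyperbolic adequate knots $K$ with
\[
g_T(K)=g \qquad\text{and}\qquad d(K)=1 .
\]
They can be chosen to be toroidally alternating closures of positive $4$-braids.
\end{theorem}

\begin{remark}
A knot is \emph{toroidally alternating} if it has an alternating diagram on an unknotted torus all of whose regions are discs \cite{Adams}. Twisting the torus adds no crossings to such a diagram. Lowrance \cite{Lowrance} used this, with modified torus links, to obtain toroidally alternating examples of large Turaev genus. The point of Theorem \ref{one} is that such examples can be adequate.
\end{remark}

\begin{proof}
Consider the positive $4$-braids
\begin{equation}\label{family}
w=\prod_{j=1}^{r}\sigma_2^{\,b_j}\sigma_1^{\,a_j}\sigma_3,
\qquad r\geq 2,\quad a_j\geq 1,\quad b_j\geq 2 .
\end{equation}

\begin{lemma}\label{four}
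If the closure of $w$ is a knot $K$, then $K$ is adequate, $g_T(K)=r-1$ and $d(K)=1$.
\end{lemma}

\begin{proof}
Let $D$ be the closed braid diagram. It has $c=r+\sum(a_j+b_j)$ crossings. Its all-$A$ state consists of the four Seifert circles, and every crossing joins two different ones. So $v_A=4$, and the $A$-graph has no loop.

In the all-$B$ state, a syllable $\sigma_k^e$ leaves $e-1$ small circles, a cap and a cup. The caps and cups close up to form $r$ further circles $Z_1,\dots,Z_r$. The circle $Z_j$ consists of the cap and cup of $\sigma_2^{b_j}$, the two arcs that face them in the preceding factor $\sigma_1^{a_{j-1}}\sigma_3$, and the two arcs that face them in the following factor $\sigma_1^{a_j}\sigma_3$. Indices are taken modulo $r$. Thus the $B$-graph consists of the following pieces, for each $j$:
\begin{itemize}
\item a cycle of length $b_j$ through $Z_j$;
\item a path of length $a_j$ from $Z_j$ to $Z_{j+1}$;
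\item one more edge from $Z_j$ to $Z_{j+1}$.
\end{itemize}
This graph has no loop, so $D$ is adequate. We have $v_B=r+\sum(a_j-1)+\sum(b_j-1)=c-2r$, and Lemma \ref{abe} gives $g_T(K)=r-1$. In particular $K$ is not alternating, so $d(K)\geq 1$.

We now redraw $K$ on a torus. Put $\delta=\sigma_1\sigma_2\sigma_3$. The braid relations give
\[
\delta^2=\sigma_1\sigma_2\sigma_1\,\sigma_3\sigma_2\sigma_3
=\sigma_1\,\sigma_2\sigma_1\sigma_2\,\sigma_3\sigma_2
=\sigma_1^2\,\sigma_2\sigma_1\sigma_3\sigma_2 .
\]
Since $\sigma_2\sigma_1\sigma_2^{-1}=\sigma_1^{-1}\sigma_2\sigma_1$, it follows that
\[
\sigma_2\sigma_1^{a}\sigma_3\sigma_2
=\big(\sigma_2\sigma_1^{a-1}\sigma_2^{-1}\big)\,\sigma_1^{-2}\delta^2
=\sigma_1^{-1}\sigma_2^{\,a-1}\sigma_1^{-1}\,\delta^2 .
\]
Therefore
\begin{equation}\label{torusword}
\sigma_2^{-1}w\,\sigma_2=\prod_{j=1}^r\Big(\sigma_2^{\,b_j-2}\,\sigma_1^{-1}\,\sigma_2^{\,a_j-1}\,\sigma_1^{-1}\Big)\,\delta^2 .
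\end{equation}

Place the four base points $p_1,\dots,p_4$ of the braid at equal distances on a circle $C$ in the disc. Then $\sigma_k$ is the half twist along the arc $p_kp_{k+1}$ of $C$, and $\delta$ is a rigid quarter turn. So the word (\ref{torusword}) gives a diagram of $K$ on the unknotted torus $T=C\times S^1$, in which the factors $\delta^2$ contribute no crossings.

Color the gaps $p_1p_2$ and $p_3p_4$ black, and the other two gaps white. The half turn $\delta^2$ preserves these colors, so we obtain a checkerboard coloring on $T$. Every crossing is a $\sigma_1^{-1}$ or a $\sigma_2$, and these have the same type. By Lemma \ref{checker}, the two checkerboard surfaces span $K$ and satisfy
\[
\chi(F_b)+\chi(F_w)+\tfrac12\, i(F_b,F_w)=0 .
\]
Hence $d(K)\leq 1$.
\end{proof}

Now let $r=g+1\geq 3$, and take all the $a_j$ and $b_j$ to be at least $3$. Let $\tau_k$ be the transposition induced by $\sigma_k$. If $r$ is odd, take $a_1$ and $b_1$ odd and all the other exponents $a_j,b_j$ even. Then $w$ induces $\tau_2\tau_1\tau_3$. If $r$ is even, take $b_1$, $a_2$ and $b_2$ odd and the others even. Then $w$ induces $\tau_2\tau_3\tau_2\tau_1\tau_3=\tau_3\tau_2\tau_1$. Both permutations are $4$-cycles, so the closure is a knot $K$. It is a positive braid knot of genus $(c-3)/2$, so infinitely many different knots arise in this way.

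The $B$-graph described above now has no multiple edges, and $D$ has at least two twist regions. In a closed braid diagram, two regions can share two edges only if, for some $k$, the letters $\sigma_k$ and $\sigma_{k+1}$ form just one run each in the cyclic word obtained by deleting all other letters. Here each forms $r$ runs. So $D$ is prime, and $K$ is hyperbolic by Lemma \ref{fkp}.

The diagram on $T$ is alternating, because all of its crossings have the same type. Follow a gap between two strands around $T$. In one of any two consecutive factors of (\ref{torusword}) it occupies the position $p_1p_2$ or $p_2p_3$, and there a crossing closes it off. So every region is a disc, and $K$ is toroidally alternating. This proves Theorem \ref{one}.
\end{proof}

\begin{remark}
Lemma \ref{four} applies to the closure of $\sigma_2^3\sigma_1\sigma_3\,(\sigma_2^2\sigma_1\sigma_3)^2$. This is an adequate knot with $13$ crossings, Turaev genus two and defect one.
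\end{remark}

We turn to closed $3$-braids. Let $\Delta=\sigma_1\sigma_2\sigma_1$, so that $\Delta^2$ is the full twist.

\begin{theorem}\label{three}
Let $\beta$ be a word in $\sigma_1$ and $\sigma_2^{-1}$ which contains both letters, and suppose that the closure of $\Delta^{2m}\beta$ is a knot $K$. Then $d(K)\leq\lceil |m|/2\rceil$. If $|m|\geq 2$, then
\[
d(K)=\left\lceil \frac{|m|}{2}\right\rceil .
\]
\end{theorem}

\begin{remark}
By \cite{Murasugi}, every closed $3$-braid knot either has this form or is a torus knot $T(3,q)$. If $|m|\leq 1$, then $d(K)$ is $0$ when $K$ is alternating and $1$ otherwise.

For the lower bound we follow a surface through the fibers of a fibration, as Hatcher and Thurston \cite{HT} and Floyd and Hatcher \cite{FH} did. The idea of comparing Euler characteristic with twisting at the boundary appears in Gabai's estimates for degeneracy slopes \cite{Gabai} and in the work of Ito and Kawamuro \cite{IK}. Here we must also allow saddles that make the surface one-sided.
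\end{remark}

\begin{proof}
We begin with the upper bound. Let $n$ be even. Let $V$ be a solid torus bounded by the unknotted torus $T$, and let $\gamma\subset T$ be a curve which runs $|n|$ times along $V$ and once around it. Then $\gamma$ is an unknot, and we choose it so that $T$ gives it the framing $n$. It bounds a surface $N\subset V$ with $\chi(N)=1-|n|/2$ \cite{BW}. Indeed, start from a meridian disc and attach $|n|/2$ bands, each of which raises the winding number of the boundary by two.

Draw the closure of a $3$-braid word $\beta'$ on an annular neighborhood $Q$ of $\gamma$ in $T$. This diagram represents the closure of $\Delta^{2n}\beta'$, which we assume is $K$. As there are three strands, the two components of $\partial Q$ have different colors. So we can cap off each of $F_b$ and $F_w$ with a copy of $N$, pushed into $V$, to obtain two spanning surfaces of $K$. Lemma \ref{checker} and (\ref{defect}) give
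\begin{equation}\label{upper}
d(K)\leq \frac{|n|}{2}+k ,
\end{equation}
where $k$ is the number of letters $\sigma_1^{-1}$ and $\sigma_2$ in $\beta'$. If $m$ is even, take $n=m$ and $\beta'=\beta$. If $m$ is odd, absorb one full twist into a letter of $\beta$, using one of the identities
\[
\Delta^2\sigma_2^{-1}=\sigma_1^2\sigma_2\sigma_1^2,\qquad
\Delta^{-2}\sigma_1=\sigma_2^{-2}\sigma_1^{-1}\sigma_2^{-2}.
\]
This gives $|n|=|m|-1$ and $k=1$. In both cases (\ref{upper}) is the required bound.

From now on let $|m|\geq 2$. We will find an integer $s_0$ such that every spanning surface $F$ of $K$ satisfies
\begin{equation}\label{lower}
2\,b_1(F)\geq |s(F)-s_0|+|m| .
\end{equation}
Adding this inequality for two surfaces gives $b_1(F)+b_1(F')-\frac12 i(F,F')\geq |m|$. Thus $2d(K)\geq|m|$, which proves the theorem.

Let $A$ be the braid axis, and let $X$ be the exterior of $K\cup A$, with boundary tori $T_K$ and $T_A$. Then $X$ fibers over the circle, and its fiber $P$ is a sphere with four holes. We use the standard flat model of $P$. The quotient of $\mathbb{R}^2$ by the maps $x\mapsto\pm x+v$, with $v\in 2\mathbb{Z}^2$, is a sphere with four cone points of angle $\pi$. Replacing each cone point by its circle of directions gives $P$. So each boundary circle is a copy of $\mathbb{RP}^1$, and one circuit of it is a turn through the angle $\pi$. The circle $C_0$ at the origin lies on $T_A$, and the other circles $C_1,C_2,C_3$ are meridians of $K$.

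Up to isotopy, $\sigma_1$ and $\sigma_2^{-1}$ act on $P$ by the matrices
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
and $\Delta^2$ is a Dehn twist along $C_0$. So $X$ is the mapping torus of a matrix $M\in SL_2(\mathbb{Z})$ with positive entries. Let $u\in\mathbb{RP}^1$ be the expanding direction of $M$. Its slope is positive and irrational. It marks one point on each $C_j$, and these points sweep out closed curves $u_K\subset T_K$ and $u_A\subset T_A$. The curve $u_K$ meets a meridian of $K$ once, so its slope is an integer. This integer is $s_0$.

The curve $u_A$ has intersection number $\pm m$ with a meridian of $A$. To see this, represent a braid by a homeomorphism of $P$ which fixes $C_0$ pointwise, so that a point of $C_0$ sweeps out a meridian of $A$. The isotopy to the linear map selects a lift of the linear map to the universal cover of $C_0$. For $\sigma_1$ and $\sigma_2^{-1}$, the isotopy can be chosen to fix a straight arc of slope $0$ or $\infty$ starting on $C_0$. So these two lifts have fixed points, and they map each lift of the interval of slopes $[0,\infty]$ into itself. Hence the lift selected by $\beta$ fixes every lift of $u$. The factor $\Delta^{2m}$ moves these points by $m$ circuits, as claimed.

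It is enough to prove (\ref{lower}) when $F$ has the least $b_1$ among spanning surfaces of its slope. Among those, choose $F$ transverse to $A$ with $t=|F\cap A|$ as small as possible. Put $S=F\cap X$. Then
\begin{equation}\label{euler}
-\chi(S)=b_1(F)-1+t .
\end{equation}
Arrange that $\partial S$ is transverse to the fibers, and that the fibration restricts to a circle-valued Morse function on $S$ with distinct critical values. A \emph{leaf} is a component of the intersection of $S$ with a regular fiber. A leaf is \emph{trivial} if it is a circle which bounds a disc in the fiber, or an arc which cuts off a disc from the fiber. In each regular fiber, the leaves have one endpoint on each of $C_1,C_2,C_3$, and $t$ endpoints on $C_0$. Hence $t$ is odd.

\begin{lemma}\label{trivial}
Every trivial circle bounds a disc in $S$, and there are no trivial arcs.
\end{lemma}

\begin{proof}
Suppose that some trivial circle bounds no disc in $S$. Choose one, $\ell$, which is innermost in its fiber with this property. The disc that $\ell$ bounds in the fiber meets $S$ in its interior only in circles which bound discs in $S$. The usual innermost disc exchange gives a disc in $X$ which meets $S$ only in its boundary $\ell$. Compress $F$ along this disc and discard any closed component. The slope is unchanged. If $\ell$ bounds no disc in $F$, then $b_1$ decreases. If $\ell$ bounds a disc in $F$, then that disc meets $A$, so $b_1$ is unchanged and $t$ decreases. Both outcomes contradict the choice of $F$.

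A trivial arc has both endpoints on $C_0$. An outermost one cuts off a disc whose interior meets $S$ only in trivial circles. Remove these circles by disc exchanges. The two endpoints of the arc lie on different components of $\partial S$, since each meridian of $A$ in $\partial S$ meets $C_0$ once. So the disc guides an isotopy of $F$ which removes two points of $F\cap A$. This is again a contradiction.
\end{proof}

At a saddle, the leaves change by surgery along a band in the fiber. Call the saddle \emph{active} if the leaves that take part in it, before and after the surgery, include an arc and include no trivial circle. Let $h$ be the number of active saddles.

\begin{lemma}\label{count}
$h\leq-\chi(S)$.
\end{lemma}

\begin{proof}
The number $-\chi(S)$ equals the number of saddles minus the number of local extrema. So we must show that there are at least as many inactive saddles as local extrema.

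Cut $S$ into pieces along finitely many regular fibers which separate the critical values. By Lemma \ref{trivial}, the trivial circles in these fibers bound discs in $S$. These discs are nested or disjoint. Let $E_1,\dots,E_k$ be the maximal ones. A closed leaf which bounds a disc in $S$ is trivial, because the fiber is $\pi_1$-injective in $X$. So every local extremum lies in some $E_j$. The disc $E_j$ contains one more local extremum than saddles, and its saddles are inactive since it contains no arcs.

Consider the piece outside $E_j$ which is adjacent to $\partial E_j$. It is not a disc capping off $\partial E_j$, since $S$ is not a sphere. It is not a product annulus, by the maximality of $E_j$. So it contains a saddle, which is inactive because $\partial E_j$ takes part in it. If two of the discs $E_j$ were adjacent to the same piece, that piece would be a pair of pants, and its third boundary circle would bound a larger disc in $S$. So these $k$ saddles are distinct, and the lemma follows.
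\end{proof}

We next describe the non-trivial leaves in a regular fiber. Every homeomorphism of $P$ which preserves $C_0$ is isotopic to a linear map. So, after an isotopy and a linear change of coordinates, the leaves are in one of two \emph{standard positions}.
\begin{enumerate}
\item[(a)] Each of $C_1,C_2,C_3$ is joined to $C_0$. View $P$ as the triangle with vertices $(0,0)$, $(2,0)$ and $(0,2)$, with each side folded at its midpoint. The three folded sides are leaves. Every other leaf runs from one corner to another, close to a side.
\item[(b)] Two of $C_1,C_2,C_3$ are joined to each other. View $P$ as $(\mathbb{R}/2\mathbb{Z})\times[0,1]$, with both boundary circles folded by $x\sim -x$. The two folded circles are leaves. Every other leaf is a horizontal circle, or an arc which runs from $(0,0)$ to $(2,0)$ close to the bottom.
\end{enumerate}
In standard position each arc is straight, or as close to straight as we wish. We regard its endpoints as lying at its direction in $\mathbb{RP}^1$. This direction is rational, so it is not $u$.

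As an arc is moved to standard position, each of its endpoints traces a path in $\partial P$. The homotopy class of this path does not depend on the isotopy. Indeed, a lift of the arc joins two different boundary lines of the universal cover of $P$, and no non-trivial covering transformation preserves both lines. Comparing these paths just before and just after a critical value assigns to each of the $t+3$ endpoints a path in $\mathbb{RP}^1$, from its old direction to its new one. We take this path to be monotone, and call it the \emph{turn} of the endpoint. At a local extremum or an inactive saddle, no arc changes its homotopy class relative to its endpoints, so all the turns are constant.

\begin{lemma}\label{turn}
The turns at an active saddle pass through $u$ at most twice in total.
\end{lemma}

\begin{proof}
Only the endpoints of the arcs that meet the band can turn. We ignore trivial circles and put the other leaves in standard position.

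\case{1}{The band joins two different arcs.}

If the band lay in one of the thin strips along a side of the triangle, or along the bottom of the annulus, the surgery would create a trivial arc. So by Lemma \ref{trivial} it lies in the central region.

In position (a), the band joins two segments on different sides of the triangle. Each segment is a whole side, if the leaf runs from corner to corner, or half of a side, if the leaf is the folded side. The two segments do not share a corner, since the surgery would then create a trivial arc at that corner. In position (b), the band lifts to $\mathbb{R}\times[0,1]$, where it joins a segment of the bottom line to a segment of the top line.

In both positions, the two segments are opposite sides of a convex quadrilateral, in which angles equal to $\pi$ are allowed. The other two sides are the new arcs in standard position, and the four turns are the four interior angles. No side is parallel to $u$. So a line in the direction $u$ supports the quadrilateral at exactly two vertices, and the turns there miss $u$. Each of the other two turns passes through $u$ once.

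\case{2}{The band joins an arc to a circle, or has both ends on the same side of one arc.}

The second move splits off a circle and is the reverse of the first, so we consider only the first. The circle is non-trivial, so we are in position (b). The band crosses an annulus whose boundary consists of the circle and a curve containing one side of the arc. The new arc is parallel to the rest of that curve. If the old arc ran from $(0,0)$ to $(2,0)$, the new arc would be trivial. So the old arc is one of the two folded circles, and the new arc runs along its other side. Each of the two endpoints turns through the angle $\pi$, and so passes through $u$ once.

\case{3}{The band has its ends on opposite sides of one arc.}

The core of the band and the subarc between its ends form a simple closed curve $\ell$. After a small perturbation, $\ell$ crosses the leaves exactly once. So each side of $\ell$ contains an odd number of endpoints. Each of the four circles $C_j$ also carries an odd number of endpoints. Hence one side of $\ell$ contains exactly one $C_j$, and $\ell$ is parallel to it. The new arc runs once along each edge of the band, in the same direction, so it is the old arc with two circuits of $\ell$ inserted. Its endpoint on $C_j$ turns through $2\pi$, and passes through $u$ twice. Its other endpoint does not turn.
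\end{proof}

We can now prove (\ref{lower}). Orient the components of $\partial S$ in the direction of the base circle. Sliding the endpoints to standard position homotopes $\partial S$, within $\partial X$, to curves which stay at rational directions between critical values and follow the turns at critical values. This is compatible with the gluing by $M$, because $M$ is linear. The new curves meet $u_K\cup u_A$ only where a turn passes through $u$. By Lemma \ref{turn}, this happens at most $2h$ times.

On $T_K$, the curve $\partial S$ has intersection number $\pm(s(F)-s_0)$ with $u_K$. On $T_A$, each of the $t$ components of $\partial S$ has intersection number $\pm m$ with $u_A$. With Lemma \ref{count} and (\ref{euler}), we obtain
\[
|s(F)-s_0|+t\,|m|\;\leq\;2h\;\leq\;2\big(b_1(F)-1+t\big).
\]
Equivalently,
\[
2\,b_1(F)\geq |s(F)-s_0|+|m|+(t-1)(|m|-2).
\]
Since $t$ is odd and $|m|\geq 2$, the last term is non-negative. This proves (\ref{lower}), and with it Theorem \ref{three}.
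\end{proof}

\begin{corollary}\label{positive}
Suppose that the closure of $\sigma_1^{a_1}\sigma_2^{b_1}\cdots\sigma_1^{a_r}\sigma_2^{b_r}$ is a knot $K$, where $r\geq 2$ and all the exponents are at least $2$. Then $K$ is adequate, and
\[
g_T(K)=r-1,\qquad d(K)=\left\lceil \frac r2\right\rceil .
\]
In particular, $d(K)<g_T(K)$ whenever $r\geq 4$, however large the exponents are.
\end{corollary}

\begin{proof}
Let $w$ be the given word and let $c$ be its length. The all-$A$ state of the closed braid diagram consists of the three Seifert circles. The all-$B$ state consists of $c-2r$ small circles and one further circle. The $B$-graph is a union of cycles of lengths $a_j$ and $b_j$ through the vertex of that circle. So the diagram is adequate, and Lemma \ref{abe} gives $g_T(K)=r-1$.

The relations $\sigma_1\sigma_2=\sigma_2^{-1}\Delta$, $\sigma_2\sigma_1=\Delta\sigma_2^{-1}$ and $\Delta\sigma_2=\sigma_1\Delta$ give
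\[
\sigma_1^{-1}w\,\sigma_1
=\prod_{j=1}^r\sigma_1^{a_j-2}(\sigma_1\sigma_2)\,\sigma_2^{b_j-2}(\sigma_2\sigma_1)
=\Delta^{2r}\prod_{j=1}^r\sigma_1^{a_j-2}\sigma_2^{-1}\sigma_1^{b_j-2}\sigma_2^{-1}.
\]
Since $K$ is a knot, some exponent of $w$ is odd, so the last product contains the letter $\sigma_1$. Theorem \ref{three} applies with $m=r$.
\end{proof}

\begin{theorem}\label{geography}
A triple of integers equals $\big(d^+(K),d^-(K),g_T(K)\big)$ for some adequate knot $K$ if and only if it is $(0,0,0)$ or has the form
\[
(2p,\,2q,\,g),\qquad p,q\geq 0,\quad 1\leq p+q\leq g .
\]
\end{theorem}

\begin{proof}
The ``only if'' part follows from the three restrictions listed in the introduction. The first was noted after the definition of $d^\pm$, the second is the inequality $d\leq g_T$, and the third is the theorem of Greene and Howie.

For the ``if'' part, we use the additivity of $d^+$ and $d^-$ under connected sum. This is proved in \cite{KPRS}, where it is also credited to Howie, and we recall the argument. A decomposing sphere for $K_1\#K_2$ meets a spanning surface in one arc and some circles. Surgery along the circles, followed by the removal of closed components, preserves the slope and does not increase $b_1$. The result is a boundary sum of spanning surfaces of $K_1$ and $K_2$. Since $b_1$, the slope and the signature are all additive, so are $d^+$ and $d^-$.

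Alternating knots realize $(0,0,0)$. For every $k\geq 1$, Lemma \ref{four}, with $r=k+1$ and the parities chosen in the proof of Theorem \ref{one}, gives an adequate knot with $g_T=k$ and $d=1$. Its signed defects are even, non-negative and add up to $2$. So this knot and its mirror image realize $(2,0,k)$ and $(0,2,k)$, in some order.

Given $p$, $q$ and $g$, write $g$ as a sum of $p+q$ positive integers. Take $p$ knots of the first kind and $q$ of the second, with these integers as their Turaev genera, and let $K$ be their connected sum. Then $d^+(K)=2p$ and $d^-(K)=2q$. A connected sum of adequate diagrams is adequate, and $g_T(D)$ is additive under connected sum of diagrams. So $K$ is adequate, and $g_T(K)=g$ by Lemma \ref{abe}.
\end{proof}

\end{document}
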